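\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\def\xb{{\mathbf x}}
\def\Ac{{\mathcal A}}
\def\Bc{{\mathcal B}}
\def\Sc{{\mathcal S}}
\def\Qc{{\mathcal Q}}
\def\sd{\mathbin{\triangle}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{Even pairs and Koszul toric rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi, Shibata and Tsuchiya proved that the toric ring of the stable set polytope is quadratic for Meyniel graphs, perfectly orderable graphs and clique separable graphs. Ohsugi and Tsuchiya extended this to all graphs with no odd holes, no antiholes and no stretchers. We prove that the toric rings of all these graphs are Koszul, over any field. For Meyniel graphs and for weakly chordal graphs we prove more: the toric ideal has a squarefree quadratic initial ideal, so the stable set polytope has a regular unimodular flag triangulation. The main tool is a degeneration of the toric ring determined by an even pair.
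\end{abstract}

\maketitle

\section*{Introduction}

All graphs are finite and simple, and a graph \emph{has} another graph if it contains it as an induced subgraph. Induced cycles with at least five vertices are called \emph{holes}, and their complements are called \emph{antiholes}. By \cite{CRST}, the perfect graphs are the graphs with no odd holes and no odd antiholes. A \emph{stretcher}, also called a prism, consists of two disjoint triangles and three disjoint paths joining them, with no further edges. It is \emph{odd} (resp.~\emph{even}) if all three paths have odd (resp.~even) length. In a graph with no odd holes, every stretcher is odd or even.

Two non-adjacent vertices $u,v$ of $G$ form an \emph{even pair} if no induced path of odd length joins them. The \emph{contraction} $G/uv$ is obtained by replacing $u$ and $v$ with one vertex whose neighborhood is $N(u)\cup N(v)$. Following Bertschi \cite{Ber}, a graph is \emph{perfectly contractile} if each of its induced subgraphs can be turned into a complete graph by repeatedly contracting even pairs. We use the following two classes:
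\begin{itemize}
\item $\Ac$: the graphs with no odd holes, no antiholes and no odd stretchers;
\item $\Bc$: the graphs with no odd holes, no antiholes and no stretchers.
\end{itemize}
Perfectly contractile graphs belong to $\Ac$ (\cite{LMR}). The converse, conjectured by Everett and Reed, was recently disproved in \cite{OT2}. On the other hand, Maffray and Trotignon \cite{MT} proved that the members of $\Bc$, known as \emph{Artemis graphs}, are perfectly contractile. The class $\Bc$ contains the Meyniel graphs, the weakly chordal graphs and the perfectly orderable graphs (see \cite{LMRT, MT}). It is closed under gluing along cliques, and it contains the clique separable graphs.

Let $K$ be a field and $G$ a graph on the vertex set $V$. Write $S(G)$ for the set of \emph{stable sets} of $G$, that is, of subsets of $V$ containing no edge. Let $K[\xb]=K[x_S : S\in S(G)]$, with each $\deg x_S=1$, and define
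\[
\pi_G: K[\xb]\longrightarrow K[s,t_i : i\in V],\qquad \pi_G(x_S)=s\prod_{i\in S}t_i .
\]
The image $K[G]$ and the kernel $I_G$ of $\pi_G$ are the \emph{toric ring} and the \emph{toric ideal} of the \emph{stable set polytope} $\Qc_G$, the convex hull of the indicator vectors of the stable sets. Ohsugi, Shibata and Tsuchiya proposed the following.

\begin{Conjecture}[{\cite[Conjecture 0.2]{OST}}]
\label{conj}
For a perfect graph $G$, the ideal $I_G$ is generated by quadratic binomials exactly when $G\in\Ac$.
\end{Conjecture}

They showed that the condition $G\in\Ac$ is necessary. They also proved quadratic generation for Meyniel graphs, and constructed quadratic Gr\"obner bases for perfectly orderable graphs and clique separable graphs. Using Kempe equivalence of colorings, Ohsugi and Tsuchiya \cite{OT1} then proved quadratic generation for all graphs in $\Bc$, in particular for weakly chordal graphs, and for the dart-free graphs in $\Ac$.

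This paper strengthens the conclusion of these theorems. A standard graded $K$-algebra $R$ is \emph{Koszul} if $\Tor^R_i(K,K)$ is concentrated in degree $i$ for every $i$. One has the implications
\[
\begin{array}{c} I_G \mbox{ has a quadratic}\\ \mbox{Gr\"obner basis}\end{array}
\ \Longrightarrow\ K[G] \mbox{ is Koszul}\ \Longrightarrow\
\begin{array}{c} I_G \mbox{ is generated by}\\ \mbox{quadratic binomials.}\end{array}
\]
The last condition concerns $\Tor_2$ only, and Matsuda \cite{Mat} showed that a quadratic ring of the form $K[G]$ need not be Koszul. We prove the following.
\begin{itemize}
\item $K[G]$ is Koszul for every $G\in\Bc$ (Theorem~\ref{thm:koszul}).
\item If $G$ is Meyniel, then $I_G$ has a squarefree quadratic initial ideal with respect to a reverse lexicographic order (Theorem~\ref{thm:meyniel}).
\item If $G$ is weakly chordal, then $I_G$ has a squarefree quadratic initial ideal (Theorem~\ref{thm:weakly}).
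\end{itemize}
Thus, among perfect graphs with no even stretchers, Koszulness is equivalent to quadratic generation and to perfect contractility (Corollary~\ref{cor:equiv}). Moreover, all three classes treated in \cite{OST} have quadratic Gr\"obner bases.

The strongest statement in this direction would be a positive answer to the following.

\begin{Question}
\label{question}
Is $K[G]$ Koszul for every $G\in\Ac$? Does $I_G$ even have a quadratic Gr\"obner basis?
\end{Question}

We do not settle this question. Our answer to the first part excludes even stretchers, and our answer to the second part does not cover all of $\Bc$. Remarks~\ref{rem:even} and~\ref{rem:limit} explain where the arguments stop.

\section{A degeneration along an even pair}

In this section, we compute an initial ideal of $I_G$ attached to an even pair. The graph $G$ is arbitrary. We begin with two standard observations.

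Let $S,T\in S(G)$. The subgraph induced on the symmetric difference $S\sd T$ is bipartite with parts $S\setminus T$ and $T\setminus S$, and the vertices of $S\cap T$ have no neighbors in $S\cup T$. Hence, if $C$ is the vertex set of a connected component of this subgraph, then $S\sd C$ and $T\sd C$ are stable, and
\begin{equation}
\label{exchange}
x_Sx_T-x_{S\sd C}\,x_{T\sd C}\in I_G .
\end{equation}
This is the Kempe exchange, which was applied to even pairs in \cite{Ber, OST, OT1}.

\begin{Lemma}
\label{lem:criterion}
Let $<$ be a monomial order on $K[\xb]$, and let $M\subset\ini_<(I_G)$ be an ideal generated by quadratic monomials. If $\pi_G$ is injective on the set of monomials outside $M$, then $\ini_<(I_G)=M$, and this ideal is squarefree.
\end{Lemma}

\begin{proof}
Every monomial in $\ini_<(I_G)$ has the same image as some monomial outside $\ini_<(I_G)$. By injectivity it must lie in $M$. No other monomial has the same image as $x_S^2$, so $x_S^2\notin\ini_<(I_G)$.
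\end{proof}

For the rest of the section, fix an even pair $\{u,v\}$ of $G$. Let $\widetilde G$ be the graph obtained from $G$ by adding the edge $\{u,v\}$ and a new vertex $y$ with neighborhood $\{u,v\}\cup N(u)\cup N(v)$. Set
\[
G_u=\widetilde G-v,\qquad G_v=\widetilde G-u ,
\]
and note that $\widetilde G-\{u,v\}=G/uv$. Replacing $\{u,v\}$ by $y$ in each stable set containing both $u$ and $v$ gives a bijection $S(G)\to S(\widetilde G)$. We use it to regard $I_{\widetilde G}$ as an ideal of $K[\xb]$.

Partition $S(G)$ into $\Sc_u$, $\Sc_v$ and $\Sc_0$, where
\[
\Sc_u=\{S\in S(G) : u\in S,\ v\notin S\},\qquad
\Sc_v=\{S\in S(G) : v\in S,\ u\notin S\}.
\]
The stable sets of $G/uv$, $G_u$ and $G_v$ correspond to $\Sc_0$, $\Sc_0\cup\Sc_u$ and $\Sc_0\cup\Sc_v$, respectively. Let $R_0$, $R_u$ and $R_v$ be the subalgebras of $K[G]$ generated by the monomials $\pi_G(x_S)$ with $S$ in these three families. The substitution $t_y\mapsto t_ut_v$ gives isomorphisms
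\[
K[G/uv]\cong R_0,\qquad K[G_u]\cong R_u,\qquad K[G_v]\cong R_v ,
\]
because $t_u,\ t_ut_v$ are algebraically independent, and so are $t_v,\ t_ut_v$. In particular, $I_{G_u}$ and $I_{G_v}$ are contained in $I_G$.

Let $\omega$ be the weight on $K[\xb]$ with $\omega(x_S)=0$ for $S\in\Sc_0$ and $\omega(x_S)=1$ otherwise. As usual, $\ini_\omega(I_G)$ is the ideal generated by the parts of highest weight of the elements of $I_G$.

\begin{Lemma}
\label{lem:swap}
For $S\in\Sc_u$ and $T\in\Sc_v$, there are $S',T'\in\Sc_0$ with $x_Sx_T-x_{S'}x_{T'}\in I_G$.
\end{Lemma}

\begin{proof}
The vertices $u$ and $v$ lie in different parts of the bipartite graph induced on $S\sd T$. A shortest path between them in this graph would be an induced path of $G$ of odd length. Hence the component $C$ containing $v$ does not contain $u$. Then $S\sd C$ contains both $u$ and $v$, while $T\sd C$ contains neither. Now apply (\ref{exchange}).
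\end{proof}

Let $P_u$ be the ideal of $R_u$ generated by the $\pi_G(x_S)$ with $S\in\Sc_u$, and define $P_v\subset R_v$ in the same way. The spaces $R_0$, $P_u$ and $P_v$ are spanned by monomials for which $\deg_{t_u}-\deg_{t_v}$ is zero, positive and negative, respectively. So their sum in $K[G]$ is direct, and $R_u=R_0\oplus P_u$, $R_v=R_0\oplus P_v$.

\begin{Proposition}
\label{prop:degeneration}
The algebra $K[\xb]/\ini_\omega(I_G)$ is isomorphic to
\[
A=R_0\oplus P_u\oplus P_v ,
\]
where the multiplication of $A$ extends those of $R_u$ and $R_v$ and satisfies $P_uP_v=0$.
\end{Proposition}

\begin{proof}
Let $J$ be the ideal of $K[\xb]$ generated by $I_{G_u}$, $I_{G_v}$ and the monomials $x_Sx_T$ with $S\in\Sc_u$ and $T\in\Sc_v$. It lies in the kernel of the natural surjection $K[\xb]\to A$.

Conversely, let $f$ be in this kernel. Modulo the monomials $x_Sx_T$, write $f=f_0+f_u+f_v$. Here $f_0$ involves only variables from $\Sc_0$, each term of $f_u$ involves a variable from $\Sc_u$ and none from $\Sc_v$, and symmetrically for $f_v$. The three summands are mapped into $R_0$, $P_u$ and $P_v$, so each is mapped to zero. Thus $f_0,f_u\in I_{G_u}$ and $f_v\in I_{G_v}$. This proves $K[\xb]/J\cong A$.

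On the variables from $\Sc_0\cup\Sc_u$, the weight $\omega$ equals the value of $\deg_{t_u}-\deg_{t_v}$ on the image. Hence $I_{G_u}$ is homogeneous with respect to $\omega$, and similarly so is $I_{G_v}$. Together with Lemma~\ref{lem:swap}, this gives $J\subset\ini_\omega(I_G)$. Finally, $A$ is a graded vector subspace of $K[G]$, so in each degree $d$ we have
\[
\dim_K (K[\xb]/J)_d\le\dim_K K[G]_d=\dim_K (K[\xb]/\ini_\omega(I_G))_d .
\]
Therefore $J=\ini_\omega(I_G)$.
\end{proof}

Write $N[a]=N(a)\cup\{a\}$. In $\widetilde G$, both $N[u]$ and $N[v]$ are contained in $N[y]$. This restricts the forbidden subgraphs that $\widetilde G$ can have.

\begin{Lemma}
\label{lem:domination}
Every hole, antihole or stretcher of $\widetilde G$ lies in $\widetilde G-y$ or in $G/uv$. In particular, if $G/uv$, $G-u$ and $G-v$ belong to $\Bc$, then so do $G_u$ and $G_v$.
\end{Lemma}

\begin{proof}
For the first assertion, it suffices to check that none of these graphs has distinct vertices $a,b$ with $N[a]\subset N[b]$. Such vertices would be adjacent. In a hole, the other neighbor of $a$ is not adjacent to $b$. In an antihole, $a$ and $b$ would have the same two neighbors in the complementary hole, which is impossible in a cycle of length at least five. In a stretcher, $a$ has degree at least two, so the edge $\{a,b\}$ would lie in one of the two triangles. But then the neighbor of $a$ on its connecting path is not adjacent to $b$.

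The second assertion follows since $G_u-y=G-v$ and $G_v-y=G-u$.
\end{proof}

\section{Koszulness for Artemis graphs}

In this section, we prove that $K[G]$ is Koszul for all $G\in\Bc$. We need two known facts on Koszul algebras.

\begin{Proposition}[see \cite{BC}]
\label{prop:deform}
Let $I$ be a homogeneous ideal of a standard graded polynomial ring $K[\xb]$, and let $\omega$ be an integer weight. If $K[\xb]/\ini_\omega(I)$ is Koszul, then so is $K[\xb]/I$.
\end{Proposition}

\begin{Proposition}[{\cite[Proposition~1.4]{OHH}}]
\label{prop:retract}
Let $R=R_0\oplus P$ be a Koszul algebra, where $R_0$ is a standard graded subalgebra and $P$ is a homogeneous ideal. Then $\Tor^R_i(R/P,K)$ is concentrated in degree $i$ for every $i$.
\end{Proposition}

The next lemma glues two Koszul algebras along a common retract. The case $R_0=K$ is the familiar statement on fiber products \cite{BF}. See \cite{Ngu} for related results on toric face rings.

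\begin{Lemma}
\label{lem:glue}
Let $A=R_0\oplus P_1\oplus P_2$ be a standard graded $K$-algebra, where $R_0$ is a standard graded subalgebra and $P_1,P_2$ are homogeneous ideals. If $R_1=R_0\oplus P_1$ and $R_2=R_0\oplus P_2$ are Koszul, then $A$ is Koszul.
\end{Lemma}

\begin{proof}
Let $\{i,j\}=\{1,2\}$, and identify $R_i$ with $A/P_j$. The module $\Tor^A_q(R_i,K)$ is annihilated by the homogeneous maximal ideal of $A$. Hence, for a graded $R_i$-module $L$, the change of rings spectral sequence takes the form
\begin{equation}
\label{spectral}
E^2_{p,q}=\Tor^{R_i}_p(L,K)\otimes_K\Tor^A_q(R_i,K)\ \Longrightarrow\ \Tor^A_{p+q}(L,K).
\end{equation}

We claim that $\Tor^A_q(R_1,K)$ and $\Tor^A_q(R_2,K)$ are concentrated in degree $q$. This is clear for $q=0$. Assume it for all $q\le n$. Since $P_1P_2\subset P_1\cap P_2=0$, the ideal $P_i$ is a module over $A/P_j=R_i$. By Proposition~\ref{prop:retract},
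\[
\Tor^{R_i}_p(P_i,K)\cong\Tor^{R_i}_{p+1}(R_i/P_i,K)
\]
is concentrated in degree $p+1$. Taking $L=P_i$ in (\ref{spectral}), we find that every term with $p+q=n$ is concentrated in degree $n+1$. The same therefore holds for
\[
\Tor^A_n(P_i,K)\cong\Tor^A_{n+1}(A/P_i,K)=\Tor^A_{n+1}(R_j,K).
\]
As $i$ was arbitrary, the claim follows by induction.

Now take $L=K$ in (\ref{spectral}). By the claim and the Koszulness of $R_i$, the term $E^2_{p,q}$ is concentrated in degree $p+q$. Hence $A$ is Koszul.
\end{proof}

Combining Proposition~\ref{prop:degeneration}, Lemma~\ref{lem:glue} and Proposition~\ref{prop:deform}, we obtain a criterion that applies to any graph, perfect or not.

\begin{Theorem}
\label{thm:evenpair}
Let $\{u,v\}$ be an even pair of a graph $G$. If $K[G_u]$ and $K[G_v]$ are Koszul, then $K[G]$ is Koszul.
\end{Theorem}

Suitable even pairs are supplied by the theorem of Maffray and Trotignon.

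\begin{Proposition}[\cite{MT}]
\label{prop:MT}
Every $G\in\Bc$ that is not complete has an even pair $\{u,v\}$ such that $G/uv\in\Bc$.
\end{Proposition}

\begin{Theorem}
\label{thm:koszul}
Let $G$ be a graph with no odd holes, no antiholes and no stretchers. Then $K[G]$ is Koszul for every field $K$.
\end{Theorem}

\begin{proof}
We use induction on the number of stable sets. If $G$ is complete, then $K[G]$ is a polynomial ring. Otherwise, choose $\{u,v\}$ as in Proposition~\ref{prop:MT}. By Lemma~\ref{lem:domination}, the graphs $G_u$ and $G_v$ belong to $\Bc$. Since $\{v\}\in\Sc_v$, we have
\[
|S(G_u)|=|S(G)|-|\Sc_v|<|S(G)| ,
\]
and likewise $|S(G_v)|<|S(G)|$. So $K[G_u]$ and $K[G_v]$ are Koszul by induction, and Theorem~\ref{thm:evenpair} applies.
\end{proof}

\begin{Corollary}
\label{cor:equiv}
For a perfect graph $G$ with no even stretchers, the following are equivalent{\rm :}
\begin{itemize}
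\item[(a)] $K[G]$ is Koszul{\rm ;}
\item[(b)] $I_G$ is generated by quadratic binomials{\rm ;}
\item[(c)] $G\in\Ac${\rm ;}
\item[(d)] $G$ is perfectly contractile.
\end{itemize}
\end{Corollary}

\begin{proof}
Koszul algebras are quadratic, and (b) implies (c) by \cite[Section~1]{OST}. Under our hypothesis, (c) means $G\in\Bc$. So (c) implies (a) by Theorem~\ref{thm:koszul}, and (c) is equivalent to (d) by \cite{LMR, MT}.
\end{proof}

\begin{Remark}
\label{rem:even}
Theorem~\ref{thm:evenpair} also applies to some graphs outside $\Bc$. Let $G$ be the stretcher whose three paths have length two, and let $u,v$ be the ends of one path. They form an even pair. None of $G/uv$, $G-u$ and $G-v$ has an odd hole or two disjoint triangles, so all three belong to $\Bc$. By Lemma~\ref{lem:domination} and Theorems~\ref{thm:evenpair} and~\ref{thm:koszul}, $K[G]$ is Koszul. However, there are non-complete graphs in $\Ac$ with no even pair \cite{OT2}, so our induction cannot be run on the whole of $\Ac$.
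\end{Remark}

\section{Quadratic Gr\"obner bases for Meyniel graphs}

Recall that $G$ is \emph{Meyniel} when each of its odd cycles with at least five vertices has two or more chords. In this section, we construct a quadratic Gr\"obner basis for such graphs. The proof of quadratic generation in \cite[Theorem~2.2]{OST} runs Hertz's contraction algorithm \cite{Her} separately for each binomial. The new point is to arrange the runs for all induced subgraphs in one binary tree, which orders the variables.

A \emph{cap} consists of an induced cycle of even length at least four and one more vertex, whose neighbors on the cycle are exactly the two ends of an edge. That edge is the \emph{chord} of the cap. A vertex $z$ is a \emph{pivot} of a graph $H$ if $H$ has no odd holes and the chord of every cap of $H$ contains $z$. A Meyniel graph has neither odd holes nor caps.

The following is due to Hertz. We include a proof of the form that we use.

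\begin{Proposition}[\cite{Her}]
\label{prop:hertz}
Let $z$ be a pivot of $H$. Among the vertices outside $N[z]$, let $w$ have the largest number of common neighbors with $z$. Then $\{z,w\}$ is an even pair, and the new vertex $z'$ of $H/zw$ is a pivot of $H/zw$.
\end{Proposition}

\begin{proof}
Let $P=p_0p_1\cdots p_\ell$ be an induced path from $z$ to $w$ with $\ell\ge3$. The vertex $p_2$ lies outside $N[z]$ and is adjacent to $p_1\in N(z)\setminus N(w)$. By the choice of $w$, some common neighbor $t$ of $z$ and $w$ is not adjacent to $p_2$. Note that $t\notin P$.

The neighbors of $t$ cut $P$ into subpaths, which we call sectors. Since $H$ has no odd holes, each sector has length one or even length. Two consecutive sectors of different kinds would form with $t$ a cap whose chord joins $t$ to an interior vertex of $P$. This is impossible, as $z$ is a pivot. Since $t$ is not adjacent to $p_2$, it follows that all sectors have even length. Thus $\ell$ is even, and $\{z,w\}$ is an even pair.

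Next we show:
\begin{itemize}
\item[$(*)$] there is no vertex $a\notin P$ whose neighbors on $P$ are exactly two consecutive interior vertices $b$ and $c$.
\end{itemize}
Suppose that $a$ is such a vertex. The sector containing the edge $\{b,c\}$ forms with $t$ an induced even cycle $D$. Since $D\cup\{a\}$ is not a cap, $a$ is adjacent to $t$. If $t$ is adjacent to neither $b$ nor $c$, then one of the two arcs of $D$ from $t$ to $\{b,c\}$ has odd length at least three, and it forms an odd hole with $a$. So we may assume that $t$ is adjacent to $b$. As $b$ is interior, it is an end of a second sector, which does not contain $c$. This sector, $t$ and $a$ form a cap with chord $\{t,b\}$. This contradiction proves $(*)$.

Now suppose that $F$ is an odd hole of $H/zw$, or a cap of $H/zw$ whose chord avoids $z'$. Then $z'\in F$, and $z'$ has exactly two neighbors $p,q$ in $F$. If $z$ or $w$ were adjacent to both, then putting it in place of $z'$ would contradict that $z$ is a pivot of $H$. So we may assume that $p\in N(z)\setminus N(w)$ and $q\in N(w)\setminus N(z)$. If $F$ is an odd hole, then splitting $z'$ turns $F$ into an induced path of odd length from $z$ to $w$. If $z'$ is the additional vertex of a cap, then $zpqw$ is such a path. If $z'$ lies on the even cycle of a cap, then splitting $z'$ turns this cycle into a path violating $(*)$. Each case is a contradiction.
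\end{proof}

Let $G$ be a Meyniel graph. For a stable set $I$ and a set $Z\subset V\setminus I$, let $H(I,Z)$ be the graph obtained from $G-(I\cup Z)$ by adding a vertex $z$ adjacent to those vertices that have a neighbor in $I$. We build a binary tree whose nodes are such pairs $(I,Z)$, starting from the root $(\emptyset,\emptyset)$.
\begin{itemize}
\item If $z$ is adjacent to all other vertices of $H(I,Z)$, then $(I,Z)$ is a leaf.
\item Otherwise, fix a vertex $w=w(I,Z)$ of $H(I,Z)$ outside $N[z]$ with the largest number of common neighbors with $z$. The \emph{left} child is $(I\cup\{w\},Z)$ and the \emph{right} child is $(I,Z\cup\{w\})$.
\end{itemize}
At the root, $z$ is an isolated vertex added to $G$, so it is a pivot. Passing to the left child contracts $\{z,w\}$, and passing to the right child deletes $w$. By Proposition~\ref{prop:hertz}, $z$ is a pivot at every node, and $\{z,w(I,Z)\}$ is an even pair of $H(I,Z)$ at every node other than a leaf.

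Say that $S\in S(G)$ \emph{belongs} to the node $(I,Z)$ if $I\subset S$ and $S\cap Z=\emptyset$. A stable set belonging to a node that is not a leaf belongs to exactly one of its children. The only stable set belonging to a leaf $(I,Z)$ is $I$. Hence reading the leaves from left to right gives a total order $\prec$ on $S(G)$. Let $<_{\rm rev}$ be the reverse lexicographic order on $K[\xb]$ in which $x_S<_{\rm rev}x_T$ whenever $S\prec T$.

\begin{Theorem}
\label{thm:meyniel}
Let $G$ be a Meyniel graph. Then $\ini_{<_{\rm rev}}(I_G)$ is generated by squarefree quadratic monomials.
\end{Theorem}

\begin{proof}
Let $M$ be the ideal generated by the quadratic monomials in $\ini_{<_{\rm rev}}(I_G)$. For $U\subset V$, let $\sigma(U)$ be the $\prec$-smallest stable set contained in $U$. Consider a monomial
\[
x_{T_1}\cdots x_{T_r}\notin M,\qquad r\ge1,\quad T_1\preceq\dots\preceq T_r ,
\]
and put $U=T_1\cup\dots\cup T_r$. We claim that $T_1=\sigma(U)$.

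Suppose not, so that $\sigma(U)\prec T_1$. Let $(I,Z)$ be the last node to which both sets belong, and let $w=w(I,Z)$. Then $w\in\sigma(U)\setminus T_1$, and hence $w\in T_j$ for some $j>1$.

We have $Z\cap U=\emptyset$. Indeed, each $w'\in Z$ equals $w(I',Z')$ for an ancestor $(I',Z')$ at which $\sigma(U)$ goes to the right. The stable set $I'\cup\{w'\}$ goes to the left there, so it precedes $\sigma(U)$ and is not contained in $U$. Since $I'\subset U$, we get $w'\notin U$.

Let $C$ be the component containing $w$ of the subgraph induced on $T_1\sd T_j$. Suppose that $C$ meets $I$, and take a shortest path in $C$ from $w$ to $I$. Its length is odd, because $w\in T_j\setminus T_1$ and $I\subset T_1$. Any vertex of $I$ with a neighbor in $C$ lies in $C$. So, by minimality, only the last vertex of the path lies in $I$, and only the vertex before it has a neighbor in $I$. The path also avoids $Z$. Replacing its last vertex by $z$, we get an induced path of odd length from $w$ to $z$ in $H(I,Z)$. This is impossible, so $C\cap I=\emptyset$.

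It follows that the stable set $T_1\sd C$ contains $I\cup\{w\}$ and avoids $Z$. It belongs to the left child of $(I,Z)$, and so $T_1\sd C\prec T_1\preceq T_j$. Thus $x_{T_1}x_{T_j}$ is the initial monomial of
\[
x_{T_1}x_{T_j}-x_{T_1\sd C}\,x_{T_j\sd C}\in I_G .
\]
This contradicts $x_{T_1}\cdots x_{T_r}\notin M$ and proves the claim.

Now take two monomials of positive degree outside $M$ with the same image under $\pi_G$. They have the same degree and the same set $U$, so both are divisible by $x_{\sigma(U)}$. Cancelling this variable and using induction on the degree, we see that they are equal. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\section{Quadratic Gr\"obner bases for weakly chordal graphs}

A graph is \emph{weakly chordal} if it has neither holes nor antiholes. In this section, we treat these graphs by passing from $G$ to the graph $\widetilde G$ of Section~1. This increases the number of vertices and leaves the number of stable sets unchanged.

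\begin{Proposition}
\label{prop:lift}
Let $\{u,v\}$ be an even pair of a graph $G$. If $I_{\widetilde G}$ has a quadratic initial ideal, then $I_G$ has a squarefree quadratic initial ideal.
\end{Proposition}

\begin{proof}
Let $<$ be a monomial order on $K[\xb]$ for which $\ini_<(I_{\widetilde G})$ is quadratic. Let $<_\omega$ be the monomial order that compares the weights $\omega$ first and breaks ties by $<$. Put
\[
M=\ini_<(I_{\widetilde G})+\left(x_Sx_T : S\in\Sc_u,\ T\in\Sc_v\right).
\]
The map $\pi_G$ is $\pi_{\widetilde G}$ followed by $t_y\mapsto t_ut_v$, so $I_{\widetilde G}\subset I_G$. The weight of a monomial is the value of $\deg_{t_u}+\deg_{t_v}$ on its image under $\pi_{\widetilde G}$. Hence $I_{\widetilde G}$ is homogeneous with respect to $\omega$, and it has the same initial ideal for $<$ and for $<_\omega$. Together with Lemma~\ref{lem:swap}, this gives $M\subset\ini_{<_\omega}(I_G)$.

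Let $m$ be a monomial outside $M$, and let $a$ and $b$ be the exponents of $t_u$ and $t_v$ in $\pi_G(m)$. Since $m$ does not involve variables from both $\Sc_u$ and $\Sc_v$, exactly $\min(a,b)$ of its factors $x_S$ satisfy $\{u,v\}\subset S$. Thus $\pi_G(m)$ determines $\pi_{\widetilde G}(m)$. The latter determines $m$, because $m\notin\ini_<(I_{\widetilde G})$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

A \emph{two-pair} is a pair of non-adjacent vertices such that every induced path between them has length two. It is in particular an even pair. The following facts are due to Hayward, Ho\`ang and Maffray, and to Spinrad and Sritharan.

\begin{Proposition}
\label{prop:twopair}
Let $G$ be a weakly chordal graph that is not complete.
\begin{itemize}
\item[(a)] {\rm (\cite{HHM})} $G$ has a two-pair, and $G/uv$ is weakly chordal for every two-pair $\{u,v\}$.
\item[(b)] {\rm (\cite{SS})} Joining the vertices of a two-pair by an edge yields a weakly chordal graph.
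\end{itemize}
\end{Proposition}

\begin{Theorem}
\label{thm:weakly}
Let $G$ be a weakly chordal graph. Then $I_G$ has a squarefree quadratic initial ideal.
\end{Theorem}

\begin{proof}
We use induction on the positive integer $|S(G)|-|V|$. If $G$ is complete, then $I_G=0$ and there is nothing to prove. Otherwise, let $\{u,v\}$ be a two-pair. By Proposition~\ref{prop:twopair}, both $\widetilde G-y$ and $G/uv$ are weakly chordal. By Lemma~\ref{lem:domination}, so is $\widetilde G$. It has as many stable sets as $G$ and one more vertex. Hence $I_{\widetilde G}$ has a quadratic initial ideal by induction, and Proposition~\ref{prop:lift} applies.
\end{proof}

Squarefree quadratic initial ideals exist for perfectly orderable graphs \cite[Theorem~3.1]{OST}, and their existence is preserved by gluing along cliques (\cite{EN}, see \cite[Proposition~1.4]{OST}). With the correspondence between initial ideals and regular triangulations \cite[Chapter~8]{Stu}, Theorems~\ref{thm:meyniel} and~\ref{thm:weakly} give the following.

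\begin{Corollary}
\label{cor:glue}
Let $G$ be built from Meyniel graphs, weakly chordal graphs and perfectly orderable graphs by repeated gluing along cliques. Then $I_G$ has a squarefree quadratic initial ideal, and $\Qc_G$ has a regular unimodular flag triangulation.
\end{Corollary}

\begin{Remark}
\label{rem:limit}
If the even pair $\{u,v\}$ is joined by an induced path of length at least four, then $\widetilde G$ has an odd hole. So the induction of Theorem~\ref{thm:weakly} does not stay inside $\Bc$. The graphs $G_u$ and $G_v$ used for Theorem~\ref{thm:koszul} do stay inside $\Bc$. To combine quadratic Gr\"obner bases of $I_{G_u}$ and $I_{G_v}$, however, one needs them to agree on $I_{G/uv}$, and we do not know how to arrange this in general. Lemma~\ref{lem:glue} needs no such compatibility.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BF}
J. Backelin and R. Fr\"oberg,
Koszul algebras, Veronese subrings and rings with linear resolutions,
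\emph{Rev. Roumaine Math. Pures Appl.} \textbf{30} (1985), 85--97.

\bibitem{Ber}
M. E. Bertschi,
Perfectly contractile graphs,
\emph{J. Combin. Theory Ser. B} \textbf{50} (1990), 222--230.

\bibitem{BC}
W. Bruns and A. Conca,
Gr\"obner bases and determinantal ideals,
in \emph{Commutative Algebra, Singularities and Computer Algebra}, Kluwer, 2003, 9--66.

\bibitem{CRST}
M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas,
The strong perfect graph theorem,
\emph{Ann. of Math.} \textbf{164} (2006), 51--229.

\bibitem{EN}
A. Engstr\"om and P. Nor\'en,
Ideals of graph homomorphisms,
\emph{Ann. Comb.} \textbf{17} (2013), 71--103.

\bibitem{HHM}
R. Hayward, C. T. Ho\`ang and F. Maffray,
Optimizing weakly triangulated graphs,
\emph{Graphs Combin.} \textbf{5} (1989), 339--349; erratum, \textbf{6} (1990), 33--35.

\bibitem{Her}
A. Hertz,
A fast algorithm for coloring Meyniel graphs,
\emph{J. Combin. Theory Ser. B} \textbf{50} (1990), 231--240.

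\bibitem{LMRT}
B. L\'ev\^eque, F. Maffray, B. Reed and N. Trotignon,
Coloring Artemis graphs,
\emph{Theoret. Comput. Sci.} \textbf{410} (2009), 2234--2240.

\bibitem{LMR}
C. Linhares Sales, F. Maffray and B. Reed,
On planar perfectly contractile graphs,
\emph{Graphs Combin.} \textbf{13} (1997), 167--187.

\bibitem{MT}
F. Maffray and N. Trotignon,
A class of perfectly contractile graphs,
\emph{J. Combin. Theory Ser. B} \textbf{96} (2006), 1--19.

\bibitem{Mat}
K. Matsuda,
Non-Koszul quadratic Gorenstein toric rings,
\emph{Math. Scand.} \textbf{123} (2018), 161--173.

\bibitem{Ngu}
H. D. Nguyen,
On the Koszul property of toric face rings,
\emph{J. Commut. Algebra} \textbf{6} (2014), 233--259.

\bibitem{OHH}
H. Ohsugi, J. Herzog and T. Hibi,
Combinatorial pure subrings,
\emph{Osaka J. Math.} \textbf{37} (2000), 745--757.

\bibitem{OST}
H. Ohsugi, K. Shibata and A. Tsuchiya,
Perfectly contractile graphs and quadratic toric rings,
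arXiv:1911.12345.

\bibitem{OT1}
H. Ohsugi and A. Tsuchiya,
Kempe equivalence and quadratic toric rings,
arXiv:2303.12824.

\bibitem{OT2}
H. Ohsugi and A. Tsuchiya,
Minimal counterexamples to the Everett--Reed and Hougardy conjectures,
arXiv:2612.39609.

\bibitem{SS}
J. Spinrad and R. Sritharan,
Algorithms for weakly triangulated graphs,
\emph{Discrete Appl. Math.} \textbf{59} (1995), 181--191.

\bibitem{Stu}
B. Sturmfels,
\emph{Gr\"obner Bases and Convex Polytopes},
Amer. Math. Soc., Providence, RI, 1996.

\end{thebibliography}

\end{document}
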